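\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\def\g{\prec}
\def\oo{\omega}
\def\DD{\Delta}
\def\t{\otimes}
\def\ee{\varepsilon}
\def\id{\mathrm{id}}
\def\HH{{\mathcal{H}}}
\def\HHo{\overline{\HH}}
\def\LL{{\mathcal{L}}}
\def\Prim{\mathrm{Prim}\,}
\def\Spec{\mathrm{Spec}\,}

\begin{document}

\title{On non-connected algebras of quasi-shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16T05, 16T15, 16T30, 17A30, 14L15.}
\keywords{Hopf algebra, Hopf module, Cartier-Milnor-Moore, Poincar\'e-Birkhoff-Witt, quasi-shuffle, tridendriform, Zinbiel, coradical, reductive group}

\begin{abstract}
By a theorem of Loday, a connected commutative tridendriform bialgebra (CTD-bialgebra) in characteristic zero is the quasi-shuffle algebra of its primitive part. We remove the connectedness hypothesis and classify all CTD-bialgebras with antipode, over any field. Each of them is a quasi-shuffle algebra with coefficients in a commutative Hopf algebra. In characteristic zero the complete invariant consists of a commutative algebra $R$, a pro-reductive group $G$, and a point of $G$ over $K\oplus R$, trivial modulo $R$, which fixes no nonzero vector in any nontrivial irreducible representation. The antipode cannot be dispensed with.

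The Poincar\'e-Birkhoff-Witt and cofreeness statements are also proved for noncommutative dendriform and tridendriform Hopf algebras.
\end{abstract}

\maketitle

\section*{Introduction}
A commutative tridendriform algebra, or CTD-algebra, is a commutative algebra whose product splits as
$$x*y=x\g y+y\g x+x\cdot y,$$
subject to relations recalled in \ref{ctd}. The basic example is the quasi-shuffle algebra $T^q(R)$ of a commutative algebra $R$. Loday's structure theorem \cite[Theorem 4.1]{Lod} states that, in characteristic zero, a CTD-bialgebra $\HH$ is connected if and only if it is isomorphic to $T^q(\Prim\HH)$, and if and only if it is a cofree connected coalgebra.

Many natural CTD-bialgebras are not connected. Take the polynomials in one variable with
$$(f\g h)(t)=\int_0^tf'(s)h(s)\,ds,\qquad f\cdot h=0,\qquad (\DD f)(s,t)=f(s+t).$$
This is the shuffle algebra on one letter. The same formulas apply to $\mathbb{C}[t,e^{t},e^{-t}]$, which has the same primitive part. So a further invariant is needed.

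In this paper we classify the CTD-bialgebras which have an antipode, over any field $K$. The invariant is a \emph{datum} $\LL=(L,R,\oo)$. Here $L$ is a commutative Hopf algebra, $R$ is a commutative algebra and $\oo:L\to R$ is a linear map, such that $\ee+\oo:L\to K\oplus R$ is an algebra morphism and the kernel of
$$D=(\oo\t\id)\DD:L\to R\t L$$
is $K1$. To a datum we attach an enveloping CTD-bialgebra $U_{CTD}(\LL)$, and we compute it: it is an algebra of quasi-shuffles with coefficients in $L$,
$$U_{CTD}(\LL)\cong T^q(\LL)=L\t T(W),\qquad W\cong \mathrm{Coker}\, D.$$
The main result, cf.~Theorem \ref{main} and Corollary \ref{classif}, is the following.

\medskip
\noindent\emph{Every CTD-bialgebra with antipode is isomorphic to $T^q(\LL)$ for a datum $\LL$ in which $L$ is generated by its coradical. This datum is unique up to isomorphism, and every such datum occurs.}
\medskip

Loday's theorem is the case $L=K$. That case was treated again by Foissy and Patras \cite{FP} and, when the dot product is zero, by Burgunder \cite{Bu} in any characteristic and by Keilthy \cite{Ke}. Its noncommutative analogues are due to Ronco \cite{R}, Loday and Ronco \cite{LR}, and Burgunder and Ronco \cite{BR}. All these structure theorems assume connectedness. We replace this assumption by two applications of the fundamental theorem of Hopf modules, one over $\HH$ and one over $L$. The last section records what this argument gives without commutativity.\\

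\noindent{\bf Notation.} The ground field $K$ is arbitrary and $T(V)=\bigoplus_{n\ge0}V^{\t n}$. Augmentations and counits are written $\ee$, and $\bar B=\ker\ee$ for an augmented algebra $B$. We write $\DD(x)=x_{(1)}\t x_{(2)}$ for a coproduct and $m\mapsto m_{[0]}\t m_{[1]}$ for a right coaction. The \emph{coradical} $C_0$ of a coalgebra $C$ is the sum of its simple subcoalgebras. If $C=C_0$, then $C$ is called \emph{cosemisimple}, and all its comodules are semisimple. We use the following classical facts, cf.~\cite[1.9.4, 5.2.2, 5.3.4, 5.2.10]{Mo}.

(F1) Let $M$ be a right \emph{Hopf module} over a Hopf algebra $H$, that is, a right module with a right coaction $\rho$ such that $\rho(mh)=\rho(m)\DD(h)$. Let $M^{co}=\{m\mid\rho(m)=m\t1\}$. Then the action $M^{co}\t H\to M$ is an isomorphism of modules and of comodules. The same holds for left Hopf modules.

(F2) A coalgebra $C$ is the union of the spaces $C_n=\DD^{-1}(C_0\t C+C\t C_{n-1})$. The lowest term of any exhaustive coalgebra filtration of $C$ contains $C_0$.

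(F3) A linear map from $C$ to an algebra is invertible for convolution as soon as its restriction to $C_0$ is.

\section{Quasi-shuffle algebra with coefficients}

\subsection{Definition, notation}\label{datum} Let $R$ be a commutative algebra, with or without unit, and let $R_+=K\oplus R$ be obtained by adjoining a unit. For any space $M$ we write $R_+\t M=M\oplus(R\t M)$. Linear and multilinear maps are extended $R_+$-linearly and keep their names. In particular, if $M$ is a $B$-module, then $R_+\t M$ is an $(R_+\t B)$-module.

An \emph{$R$-derivation} of a unital commutative algebra $B$ is a linear map $D:B\to R\t B$ such that
$$\sigma:=\id+D:B\to R_+\t B$$
is a unital algebra morphism. This means that $D(1)=0$ and
$$D(xy)=D(x)y+D(y)x+D(x)D(y).$$

Let $L$ be a commutative Hopf algebra and let $\oo:L\to R$ be a linear map such that $\ee+\oo:L\to R_+$ is a unital algebra morphism. Then
$$D(l):=\oo(l_{(1)})\t l_{(2)}$$
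is an $R$-derivation of $L$. It is also a morphism of right comodules, the coaction on $R\t L$ being $\id\t\DD$. We say that $\LL=(L,R,\oo)$ is a \emph{datum} if $\ker D=K1$. An isomorphism of data is a pair of isomorphisms, of Hopf algebras and of algebras, which commutes with $\oo$.

In terms of the affine group scheme $G=\Spec L$, the morphism $g=\ee+\oo$ is a point in the kernel of $G(R_+)\to G(K)$. The condition $\ker D=K1$ is equivalent to:
\begin{equation}\label{fixed}
\textrm{in every representation of $G$, a vector fixed by $g$ is fixed by $G$.}
\end{equation}
Indeed, view a representation as a left comodule $\lambda:V\to L\t V$. A vector $v\in V$ is fixed by $g$ when $(\oo\t\id)\lambda(v)=0$. In that case $(D\t\id)\lambda(v)=0$, so $\ker D=K1$ forces $\lambda(v)=1\t v$. For the converse take $V=L$. For subgroups in place of points, (\ref{fixed}) characterizes the epimorphic subgroups of Bien and Borel \cite{BB}.

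\subsection{Examples}\label{exdata} (a) For any $R$, the triple $(K,R,0)$ is a datum.

\noindent(b) If $R$ has a basis $a_1,\ldots,a_r$ and zero product, then $g=1+\sum a_iX_i$ with $X_i$ in the Lie algebra of $G$. If $R$ is the product algebra $K^r$, then $g$ is an $r$-tuple of elements of $G(K)$.

\noindent(c) Every $L$ is part of a datum. Take $R=\bar L$ and $\oo(l)=l-\ee(l)1$, so that $D(l)=\DD(l)-1\t l$.

\subsection{The space $T^q(\LL)$}\label{space} Let $\LL$ be a datum. Choose a subspace $W$ such that
$$R\t L=D(L)\oplus W,$$
and consider the free $L$-module
$$Q=T^q(\LL):=L\t T(W),\qquad\textrm{filtered by }\ Q_n:=\bigoplus_{m\le n}L\t W^{\t m}.$$
The tensor $w_1\t\cdots\t w_n$ is written $[w_1|\ldots|w_n]$ and called a \emph{word} of length $n$. The empty word is $1$, and $[w|u]$ is the word $u$ preceded by the letter $w$. We extend $\ee$ and $D$ from $L=Q_0$ to maps $\ee:Q\to K$ and $D:Q\to R\t Q$ by
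\begin{equation}\label{defD}
\ee(l[w|u])=0,\qquad D(l[w|u])=D(l)[w|u]+\sigma(l)w\,u.
\end{equation}
The right-hand side uses the $(R_+\t L)$-module structure of $R_+\t Q$. Thus $D[w|u]=w\,u$. The map $\sigma=\id+D$ satisfies $\sigma(lu)=\sigma(l)\sigma(u)$ for every word $u$. Since it is multiplicative on $L$, we get
\begin{equation}\label{semilin}
\sigma(lx)=\sigma(l)\sigma(x)\qquad\textrm{for all } l\in L,\ x\in Q.
\end{equation}

\begin{prop}\label{bij} The map $D:\bar Q\to R\t Q$ is bijective. Its inverse $I$ sends $R\t Q_n$ into $Q_{n+1}$.
\end{prop}
\begin{proof} We have
$$\bar Q=\bigoplus_{n\ge0}E_n,\quad E_n=(\bar L\t W^{\t n})\oplus W^{\t(n+1)},\qquad R\t Q=\bigoplus_{n\ge0}(R\t L)\t W^{\t n}.$$
By (\ref{defD}), $D$ sends $E_n$ into the summands of index $n$ and $n-1$. Its component of index $n$ is the tensor product of the identity of $W^{\t n}$ with
$$\bar L\oplus W\to R\t L,\qquad (l,w)\mapsto D(l)+w.$$
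This last map is bijective, because $\ker D|_L=K1$. So $D$ is triangular with invertible diagonal blocks, and both assertions follow.
\end{proof}

\begin{prop}\label{product} Let $*$ be the $L$-bilinear product on $Q$ with unit $1$ which is given on nonempty words $x=[w|u]$ and $y=[w'|v]$ by the recursion
\begin{equation}\label{rec}
x*y=I\big(w\,(u*y)+w'\,(x*v)+ww'\,(u*v)\big).
\end{equation}
Then $*$ is commutative and associative, $\ee$ is an algebra morphism, and $D$ is an $R$-derivation.
\end{prop}
\begin{proof} Induction on the total length shows that $*$ is well defined and commutative. The map $\ee$ is multiplicative on words because $I$ takes its values in $\bar Q$. It is multiplicative on $Q$ because $\ee(lx)=\ee(l)\ee(x)$.

Applying $D$ to (\ref{rec}) gives $D(x*y)=Dx*y+x*Dy+Dx*Dy$. So $\sigma(x*y)=\sigma(x)*\sigma(y)$ for all words, and by (\ref{semilin}) for all $x,y\in Q$.

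The associator $A(x,y,z)=(x*y)*z-x*(y*z)$ is $L$-trilinear. We prove that it vanishes on words by induction on the total length. As $\sigma$ is multiplicative,
$$\sigma A(x,y,z)=A(x+Dx,\,y+Dy,\,z+Dz).$$
Expand the right-hand side. Every term other than $A(x,y,z)$ is zero or is the product of an element of $R\t L$ with an associator of smaller total length. Hence $DA(x,y,z)=0$. Since also $\ee A(x,y,z)=0$, Proposition \ref{bij} gives $A(x,y,z)=0$.
\end{proof}

For $\LL=(K,R,0)$ we have $W=R$ and $I(a\t u)=[a|u]$. Then (\ref{rec}) is the usual quasi-shuffle recursion, so $T^q(\LL)=T^q(R)$.

\begin{prop}\label{ext} Let $B$ be a unital commutative algebra with an $R$-derivation $D$, and let $e:B\to C$ be an algebra morphism such that
$$(e,D):B\to C\oplus(R\t B)$$
is bijective. Let $f:L\to B$ and $h:Q\to C$ be algebra morphisms with $Df=fD$ and $ef=h|_L$. Then $f$ has a unique extension to an algebra morphism $F:Q\to B$ such that $DF=FD$ and $eF=h$.
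\end{prop}
\begin{proof} Such a map must satisfy
$$F(1)=1,\qquad F(lu)=f(l)F(u),\qquad eF[w|u]=h[w|u],\qquad DF[w|u]=f(w)F(u).$$
By induction on the length these formulas define exactly one linear map $F$. The identities $eF=h$ and $\sigma F=F\sigma$ hold on words. They extend to $Q$ by the hypotheses on $f$ and by (\ref{semilin}).

The map $\delta(x,y)=F(x*y)-F(x)F(y)$ is $L$-bilinear, and $e\delta=0$. For two words we have $\sigma\delta(x,y)=\delta(x+Dx,y+Dy)$, which equals $\delta(x,y)$ if $\delta$ vanishes in smaller total length. Then $D\delta(x,y)=0$, hence $\delta(x,y)=0$. By induction $F$ is multiplicative.
\end{proof}

\subsection{Remark} Words in a complement of the exact elements are a familiar device for iterated integrals. Guo, Regensburger and Rosenkranz \cite{GRR} use them to construct the free integro-differential algebra on a differential algebra of weight $\lambda$, and the algebra $T^q(\LL)$ is a variant of their construction for $R$-derivations. Iterated integrals with coefficients in the functions on a reductive group appear in Hain's description of the relative Malcev completion \cite{Ha}.

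\section{Enveloping CTD-algebra of a datum}

We show that $T^q(\LL)$ is a CTD-algebra, and we give a presentation of it which does not involve the choice of $W$.

\subsection{Definition}\label{ctd} \cite{Lod} A \emph{CTD-algebra} is a vector space with a commutative associative product $\cdot$ and a second product $\g$ such that
$$(x\g y)\g z=x\g(y*z),\qquad (x\cdot y)\g z=x\cdot(y\g z),$$
where $x*y:=x\g y+y\g x+x\cdot y$. The product $*$ is then commutative and associative. We always adjoin a unit for $*$. So we work with $A=K1\oplus\bar A$, where $\bar A$ carries the two operations, and we put $x\g1=x$ for $x\in\bar A$. The two relations say that $\g$ makes $\bar A$ a module over $(A,*)$ and that the dot product is bilinear over $(A,*)$. In particular
\begin{equation}\label{bilin}
(a\g x)\cdot(b\g y)=(a\cdot b)\g(x*y)\qquad\textrm{for } a,b\in\bar A,\ x,y\in A.
\end{equation}

\begin{prop}\label{Qctd} The operations
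$$x\g y:=I(Dx*y),\qquad x\cdot y:=I(Dx*Dy)$$
make $T^q(\LL)$ a CTD-algebra whose associated product is that of Proposition \ref{product}.
\end{prop}
\begin{proof} Since $D$ is an $R$-derivation, $x\g y+y\g x+x\cdot y=ID(x*y)=x*y$ for $x,y\in\bar Q$. The bijection $D$ carries $\g$ to the action of $Q$ on $R\t Q$. It carries the dot to the product of $R\t Q$, which is commutative, associative and $Q$-bilinear.
\end{proof}

\subsection{Enveloping algebra} Let $U_{CTD}(\LL)$ be the CTD-algebra generated by symbols $\langle\alpha\rangle$ of augmentation zero, linear in $\alpha\in R\t L$, with the relations
$$\langle\alpha\rangle\cdot\langle\beta\rangle=\langle\alpha\beta\rangle,\qquad \langle\alpha\rangle\g\langle Dl\rangle=\langle\alpha l\rangle\qquad(\alpha,\beta\in R\t L,\ l\in\bar L).$$
For $L=K$ the second relation is void and we get the algebra $U_{CTD}(R)$ of \cite{Lod}.

\begin{thm}\label{Phi} For any datum $\LL$, the assignment $\langle\alpha\rangle\mapsto I(\alpha)$ defines an isomorphism of CTD-algebras
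$$\Phi:U_{CTD}(\LL)\cong T^q(\LL).$$
\end{thm}
\begin{proof} Write $U=U_{CTD}(\LL)$. The elements $I(\alpha)$ satisfy the defining relations, because $ID(l)=l$ for $l\in\bar L$. So $\Phi$ is well defined. For $l\in L$ put $j(l)=\ee(l)1+\langle Dl\rangle$, so that $\langle\alpha\rangle\g j(l)=\langle\alpha l\rangle$. Define a linear map $\Psi:Q\to U$ by
$$\Psi(1)=1,\qquad\Psi[w|u]=\langle w\rangle\g\Psi(u),\qquad\Psi(lu)=j(l)*\Psi(u).$$
From $\Phi j(l)=l$ and $I(w)\g u=I(w\,u)=[w|u]$ we get $\Phi\Psi=\id$. It remains to prove that $\Psi$ is onto.

Define $J:R\t Q\to\bar U$ by $J(\alpha u)=\langle\alpha\rangle\g\Psi(u)$, for $\alpha\in R\t L$ and $u$ a word. Since $\langle\alpha l\rangle\g\Psi(u)=\langle\alpha\rangle\g(j(l)*\Psi(u))$, we have $J(\alpha z)=\langle\alpha\rangle\g\Psi(z)$ for all $z\in Q$. We claim that $\Psi=JD$ on $\bar Q$. This is clear on $\bar L$ and on nonempty words. For $l\in\bar L$ and $x=\Psi[w|u]$ we compute
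\begin{align*}
\Psi(l[w|u])&=\langle Dl\rangle\g x+x\g\langle Dl\rangle+\langle Dl\rangle\cdot x\\
&=\langle Dl\rangle\g x+\langle lw\rangle\g\Psi(u)+\langle D(l)w\rangle\g\Psi(u)\\
&=J\big(D(l)[w|u]+\sigma(l)w\,u\big),
\end{align*}
which proves the claim. Consequently $\langle\alpha\rangle\g\Psi(z)=\Psi(I(\alpha z))$. So the image of $\Psi$ contains the span $N$ of $1$ and of the monomials
$$\langle\alpha_1\rangle\g(\langle\alpha_2\rangle\g(\cdots\g\langle\alpha_n\rangle)).$$
Finally $N=U$, by the usual argument \cite{Lod,FP}. For two such monomials $x=\langle\alpha\rangle\g x'$ and $y=\langle\beta\rangle\g y'$ one has
$$x\g y=\langle\alpha\rangle\g(x'*y),\qquad x\cdot y=\langle\alpha\beta\rangle\g(x'*y').$$
By induction on the total length, $x\g y$, $x\cdot y$ and $x*y$ lie in $N$. Thus $N$ is a subalgebra which contains the generators.
\end{proof}

\section{CTD-Hopf algebras}

In this section we pass from CTD-Hopf algebras to data, and from data to CTD-Hopf algebras.

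\subsection{Definition}\label{bialg} Let $\HH=K1\oplus\HHo$ be a CTD-algebra with a coassociative coproduct whose counit is the augmentation and such that $\DD(1)=1\t1$. Then $\HHo\cong\HH/K1$ is a right comodule for
$$\rho(x)=x_{[0]}\t x_{[1]}:=\DD(x)-1\t x.$$
One calls $\HH$ a \emph{CTD-bialgebra} if, for $x,y\in\HHo$,
\begin{align}
\rho(x\g y)&=(x_{[0]}\g y_{(1)})\t(x_{[1]}*y_{(2)}),\label{c1}\\
\rho(x\cdot y)&=(x_{[0]}\cdot y_{[0]})\t(x_{[1]}*y_{[1]}).\label{c2}
\end{align}
These are the relations of \cite[3.3]{Lod}, with the terms $1\t(x\g y)$ and $1\t(x\cdot y)$ moved to the left-hand side. They imply that $(\HH,*,\DD)$ is a commutative bialgebra. If it has an antipode, we call $\HH$ a \emph{CTD-Hopf algebra}. By (F3), every connected CTD-bialgebra is one. A \emph{Hopf subalgebra} of $\HH$ means a Hopf subalgebra of $(\HH,*,\DD)$. It need not be stable under $\g$ or under the dot.

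Several arguments use less structure. A \emph{dipterous Hopf algebra} is a Hopf algebra $(\HH,*,\DD)$, commutative or not, with a unital right action $\g$ of $\HH$ on $\HHo$ which satisfies (\ref{c1}). Up to left-right conventions this is the terminology of \cite{LR}.

\begin{prop}\label{hopfmod} Let $\HH$ be a dipterous Hopf algebra and let $R=\Prim\HH$.

\noindent{\rm(i)} The map $I:R\t\HH\to\HHo$, $a\t x\mapsto a\g x$, is an isomorphism of right modules and of right comodules. Let $D$ be its inverse, extended by $D(1)=0$, and let $\oo=(\id\t\ee)D$. Then $D=(\oo\t\id)\DD$.

\noindent{\rm(ii)} Every right comodule $V$ has the injective resolution
$$0\to V\to V\t\HH\xrightarrow{\ \id\t D\ }V\t R\t\HH\to0,$$
where the coactions are diagonal.

\noindent{\rm(iii)} If $\HH$ is a CTD-Hopf algebra, then $R$ is stable under the dot, $D$ is an $R$-derivation, and $(L,R,\oo|_L)$ is a datum for every Hopf subalgebra $L$.
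\end{prop}
\begin{proof} (i) Relation (\ref{c1}) says that $\HHo$ is a right Hopf module. Its coinvariants are the primitive elements, so (F1) gives the first assertion. In particular $(D\t\id)\DD=(\id\t\DD)D$. Apply $\id\t\ee\t\id$ to get the formula for $D$.

(ii) The sequence is exact by (i). Its last two terms are Hopf modules for right multiplication on the factor $\HH$. By (F1) they are cofree comodules, hence injective.

(iii) Relation (\ref{c2}) shows that $R\cdot R\subset R$. By (\ref{bilin}) we have $D(x\cdot y)=D(x)D(y)$, and by (i) we have $D(x\g y)=D(x)y$. Adding up, we see that $D$ is an $R$-derivation. Hence $\ee+\oo=(\id\t\ee)\sigma$ is an algebra morphism. Finally $\ker D=K1$ by (i).
\end{proof}

For connected Zinbiel bialgebras, the reading of (\ref{c1}) as a compatibility between a module and a comodule structure is also used in \cite{Ke}.

\begin{prop}\label{Qhopf} Let $\LL=(L,R,\oo)$ be a datum. Then $Q=T^q(\LL)$ is a CTD-Hopf algebra, and $L$ is a Hopf subalgebra which contains its coradical. The map $a\mapsto I(a\t1)$ identifies $R$ with $\Prim Q$, and the datum attached to $L\subset Q$ by Proposition \ref{hopfmod} is $\LL$.
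\end{prop}
\begin{proof} Equip $Q^{\t k}$ with the $R$-derivation $D$ acting on the first factor, and with the morphism $e=\ee\t\id:Q^{\t k}\to Q^{\t(k-1)}$. By Proposition \ref{bij} the map $(e,D)$ is bijective. We apply Proposition \ref{ext} with $k=2$, with $f$ the coproduct of $L$ and with $h=\id$. It gives an algebra morphism $\DD:Q\to Q\t Q$ which extends the coproduct of $L$ and satisfies
\begin{equation}\label{colin}
(D\t\id)\DD=(\id\t\DD)D,\qquad(\ee\t\id)\DD=\id.
\end{equation}
The algebra morphism $(\id\t\ee)\DD$ is the identity on $L$, commutes with $D$ and preserves $\ee$. By uniqueness for $k=1$ it is the identity. The algebra morphisms $(\DD\t\id)\DD$ and $(\id\t\DD)\DD$ agree on $L$ and commute with $D$, and both give $\DD$ when composed with $e$. By uniqueness for $k=3$ they are equal. So $Q$ is a bialgebra.

By (\ref{colin}), the bijection $D:\bar Q\to R\t Q$ carries $\rho$ to $\id\t\DD$. It carries $\g$ and the dot to ordinary multiplication. Hence (\ref{c1}) and (\ref{c2}) follow from the multiplicativity of $\DD$. The coinvariants of $R\t Q$ are $R\t1$, so $\Prim Q=I(R\t1)$, and this is an identification of algebras. Since $I(a\t1)\g x=I(a\t x)$, the maps $I$ and $D$ of Proposition \ref{hopfmod} are those of Section 1. Thus we recover $\oo=(\id\t\ee)D$ on $L$.

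For a nonempty word, (\ref{colin}) gives
$$\DD[w|u]=1\t[w|u]+(I\t\id)\big((w_{[0]}\t w_{[1]})\,\DD(u)\big),$$
where $w_{[0]}\t w_{[1]}\in(R\t L)\t L$. Since $I(R\t Q_i)\subset Q_{i+1}$, we get $\DD(Q_n)\subset\sum_iQ_i\t Q_{n-i}$ by induction. By (F2) the coradical lies in $Q_0=L$. As $L$ has an antipode, so has $Q$ by (F3).
\end{proof}

We transport this coproduct to $U_{CTD}(\LL)$ by $\Phi$. It does not depend on $W$, because it is determined by (\ref{c1}), (\ref{c2}) and
$$\rho\langle a\t l\rangle=\langle a\t l_{(1)}\rangle\t j(l_{(2)}).$$

\subsection{The comparison map}\label{Theta} Let $\HH$ be a dipterous Hopf algebra with primitive part $R$, and let $L$ be a Hopf subalgebra. Then $D(L)\subset R\t L$ by Proposition \ref{hopfmod}(i). Choose a complement $W$. Define $\theta:T(W)\to\HH$ and $\Theta:L\t T(W)\to\HH$ by
$$\theta(1)=1,\qquad\theta[w|u]=I(w)\g\theta(u),\qquad\Theta(l\t u)=l*\theta(u).$$
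Note that $D\theta[w|u]=w\,\theta(u)$.

\begin{prop}\label{morphism} If $\HH$ is a CTD-Hopf algebra and $\LL=(L,R,\oo|_L)$, then $\Theta:T^q(\LL)\to\HH$ is a morphism of CTD-bialgebras, and $\Theta\Phi\langle a\t l\rangle=a\g l$.
\end{prop}
\begin{proof} Apply Proposition \ref{ext} to the inclusion $L\to\HH$, with $C=K$ and with the counits as $e$ and $h$. The formulas in its proof show that the extension is $\Theta$. So $\Theta$ commutes with $*$, $\ee$ and $D$, hence with $I$, hence with $\g$ and the dot. In particular $\Theta I(a\t l)=a\g l$.

The algebra morphisms $\DD\Theta$ and $(\Theta\t\Theta)\DD$ from $Q$ to $\HH\t\HH$ agree on $L$ and commute with $D$. Both give $\Theta$ when composed with $\ee\t\id$. They are equal by the uniqueness in Proposition \ref{ext}.
\end{proof}

\section{Structure theorem for CTD-Hopf algebras}

We say that $\HH$ is \emph{connected over} a Hopf subalgebra $L$ if $L$ contains the coradical of $\HH$. For $L=K$ this is ordinary connectedness. The role of the tensor coalgebra is now played by the \emph{cotensor coalgebra} of an $L$-bicomodule $M$,
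$$T^c_L(M)=L\oplus M\oplus(M\square M)\oplus\cdots,$$
where $\square$ is the cotensor product over $L$. It is cofree in the sense of \cite{Ni}. In particular, a graded coalgebra with $L$ in degree $0$ and $M$ in degree $1$ has a coalgebra morphism to $T^c_L(M)$, given in degree $n$ by the component in $M^{\t n}$ of the iterated coproduct.

\begin{thm}\label{main} Let $\HH$ be a CTD-Hopf algebra over any field, let $L$ be a Hopf subalgebra, and let $\LL=(L,\Prim\HH,\oo|_L)$. The morphism of CTD-bialgebras
$$U_{CTD}(\LL)\to\HH,\qquad\langle a\t l\rangle\mapsto a\g l,$$
is injective, and the following conditions are equivalent:

\noindent{\rm(a)} $\HH$ is connected over $L$,

\noindent{\rm(b)} $U_{CTD}(\LL)\to\HH$ is an isomorphism,

\noindent{\rm(c)} $\Theta:L\t T(W)\to\HH$ is bijective.

\noindent If $L$ is cosemisimple, they are also equivalent to:

\noindent{\rm(d)} $\HH$ is cofree over $L$: for some bicomodule $M$ there is a coalgebra isomorphism $\HH\cong T^c_L(M)$ which is the identity on $L$.
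\end{thm}

The proof rests on the next proposition, in which commutativity plays no part.

\begin{prop}\label{key} In the setting of \ref{Theta}, put $F_{-1}=0$ and
$$F_n=\{x\in\HH\mid\DD(x)\in L\t\HH+\HH\t F_{n-1}\}.$$

\noindent{\rm(i)} The map $\Theta$ sends $\bigoplus_{m\le n}L\t W^{\t m}$ bijectively onto $F_n$. Hence $\Theta$ is injective, and it is bijective if $\HH$ is connected over $L$.

\noindent{\rm(ii)} If $W$ is a subcomodule of $R\t L$, then the image of $\Theta$ is a subcoalgebra isomorphic to $T^c_L(M)$, where $M=L\t W$, by a map which is the identity on $L$.
\end{prop}
\begin{proof} (i) For $n\ge0$ put
$$P_n=\{x\in\HH\mid\DD(x)-1\t x\in\HH\t F_{n-1}\}.$$

\emph{First step.} We show by induction that $\DD(F_n)\subset\HH\t F_n$ and $L*F_n\subset F_n$. Assume this for $n-1$. Then $F_{n-1}\subset P_n\subset F_n$. The quotient $X=\HH/F_{n-1}$ is a left $L$-module with a coaction $\lambda:X\to\HH\t X$, and $\lambda(lx)=\DD(l)\lambda(x)$. So the subspace
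$$X':=F_n/F_{n-1}=\lambda^{-1}(L\t X)$$
is a submodule. For $x\in X'$ we have $(\id\t\lambda)\lambda(x)=(\DD\t\id)\lambda(x)\in L\t L\t X$, whence $\lambda(x)\in L\t X'$. This completes the induction.

It also shows that $X'$ is a left Hopf module over $L$. Its coinvariants are $P_n/F_{n-1}$. By (F1) the product induces an isomorphism of left comodules
\begin{equation}\label{step1}
L\t(P_n/F_{n-1})\cong F_n/F_{n-1}.
\end{equation}

\emph{Second step.} We show that
\begin{equation}\label{step2}
P_n=K1\oplus I(R\t F_{n-1}).
\end{equation}
Let $x\in P_n$. Applying $\oo\t\id$ to $\DD(x)-1\t x$ gives $Dx\in R\t F_{n-1}$, and $x=\ee(x)1+IDx$. Conversely $1\in P_n$, and for $a\in R$ and $y\in F_{n-1}$ the first step gives
$$\rho(a\g y)=(a\g y_{(1)})\t y_{(2)}\in\HH\t F_{n-1}.$$

\emph{Third step.} We show by induction that $\theta$ sends $W^{\t n}$ into $P_n$ and induces a bijection $W^{\t n}\to P_n/F_{n-1}$. For $n=0$ this holds since $P_0=K1$. Assume it for $n$. By (\ref{step1}), $\Theta$ induces an isomorphism of left comodules
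\begin{equation}\label{step3}
L\t W^{\t n}\cong F_n/F_{n-1}.
\end{equation}
The map $D=(\oo\t\id)\DD$ sends each $F_m$ into $R\t F_m$. As (\ref{step3}) respects the coactions, the map induced by $D$ on $F_n/F_{n-1}$ corresponds to
$$D\t\id:L\t W^{\t n}\to(R\t L)\t W^{\t n},$$
whose image has $W\t W^{\t n}$ as a complement. Moreover $D(F_n)$ contains $D(P_n)$, which is $R\t F_{n-1}$ by (\ref{step2}). It follows that $w\t u\mapsto w\,\theta(u)$ induces a bijection
$$W^{\t(n+1)}\to(R\t F_n)/D(F_n).$$
By (\ref{step2}) again, $D$ maps $P_{n+1}$ onto $R\t F_n$ with kernel $K1\subset F_n$. So it identifies $P_{n+1}/F_n$ with $(R\t F_n)/D(F_n)$. Since $\theta[w|u]=I(w\,\theta(u))$, the assertion holds for $n+1$.

Thus (\ref{step3}) holds for all $n$, and the first assertion of (i) follows. If $L$ contains the coradical, then $F_n$ contains the $n$th term of the coradical filtration, so $\bigcup F_n=\HH$ by (F2).

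(ii) By (\ref{c1}) we have
$$\DD\theta[w|u]=1\t\theta[w|u]+\big(I(w_{[0]})\g\theta(u)_{(1)}\big)\t\big(w_{[1]}*\theta(u)_{(2)}\big),$$
and now $w_{[0]}\t w_{[1]}\in W\t L$. Identify $L\t T(W)$ with its image under $\Theta$. By induction on $n$,
\begin{multline}\label{deconc}
\DD\big(l[w^1|\ldots|w^n]\big)\\
=\sum_{i=0}^n l_{(1)}[w^1_{[0]}|\ldots|w^i_{[0]}]\t\big(l_{(2)}*w^1_{[1]}*\cdots*w^i_{[1]}\big)[w^{i+1}|\ldots|w^n].
\end{multline}
So $L\t T(W)$ is a graded coalgebra with $L$ in degree $0$ and $M=L\t W$ in degree $1$, and it maps to $T^c_L(M)$. The left coaction on $M$ is $\DD\t\id$. Hence applying $\ee$ to all the factors $L$ except the first is a bijection $M^{\square n}\to L\t W^{\t n}$. By (\ref{deconc}), the composite $L\t W^{\t n}\to M^{\square n}\to L\t W^{\t n}$ is the identity. So the morphism to $T^c_L(M)$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] The morphism in the statement is $\Theta\Phi$, by Proposition \ref{morphism}. Since $\Phi$ is bijective, (b) and (c) are equivalent. Proposition \ref{key}(i) gives the injectivity and shows that (a) implies (c). Proposition \ref{Qhopf} shows that (b) implies (a). If $L$ is cosemisimple, we may choose $W$ to be a subcomodule, and then (a) implies (d) by Proposition \ref{key}. Finally (d) implies (a) by (F2).
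\end{proof}

Call a datum \emph{minimal} if $L$ is generated, as an algebra, by its coradical.

\begin{cor}\label{classif} Over any field, $\LL\mapsto U_{CTD}(\LL)$ is an equivalence from the groupoid of minimal data to the groupoid of CTD-Hopf algebras.

In characteristic zero, the minimal data are the triples $(G,R,g)$, where $G$ is an affine group scheme all of whose representations are semisimple, $R$ is a commutative algebra, and $g\in\ker(G(R_+)\to G(K))$ fixes no nonzero vector in any nontrivial irreducible representation of $G$.
\end{cor}
\begin{proof} Let $\HH$ be a CTD-Hopf algebra and let $L$ be the subalgebra of $(\HH,*)$ generated by the coradical. This is the Hopf coradical of \cite{AC}. The antipode is an involutive anti-automorphism of the coalgebra $\HH$, so it preserves the coradical, and $L$ is a Hopf subalgebra. The datum $\LL(\HH)=(L,\Prim\HH,\oo|_L)$ is minimal and is functorial for isomorphisms. Theorem \ref{main} gives a natural isomorphism $U_{CTD}(\LL(\HH))\cong\HH$.

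Conversely, let $\LL=(L,R,\oo)$ be minimal. By Proposition \ref{Qhopf}, the coradical of $U_{CTD}(\LL)$ is that of $L$, and so it generates $L$. The same proposition then gives a natural isomorphism $\LL\cong\LL(U_{CTD}(\LL))$.

The coradical of $L$ is spanned by the coefficients of the semisimple representations of $G$. In characteristic zero a tensor product of semisimple representations is semisimple (Chevalley's theorem, cf.~\cite[Chapter 22]{Mi}). So the coradical is a subalgebra, and minimal means cosemisimple. Condition (\ref{fixed}) can then be tested on the irreducible representations.
\end{proof}

In characteristic zero, $T^q(R)$ is isomorphic as a Hopf algebra to the shuffle algebra $T^{sh}(R)$, cf.~\cite{NR,Ho}. Here is the non-connected form of this result.

\begin{cor}\label{hoffman} Let $K$ be algebraically closed of characteristic zero. Let $\HH$ be the CTD-Hopf algebra with minimal datum $(G,R,g)$, and let $r=\dim R$. Then
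$$\Spec\HH\cong\Spec T^{sh}(P)\rtimes G,$$
where $P$ is the representation of $G$ which contains the trivial representation $r$ times and every other irreducible $V$ exactly $(r-1)\dim V$ times. So two CTD-Hopf algebras are isomorphic as Hopf algebras if and only if their groups $G$ are isomorphic and their primitive parts have the same dimension.
\end{cor}
\begin{proof} Let $\mathcal G=\Spec\HH$. The kernel of $\mathcal G\to G$ is $\mathcal U=\Spec N$, where $N=\HH/(\bar L*\HH)$. By (\ref{deconc}), $N$ is the coalgebra $T^c(W)$ with deconcatenation, so $\mathcal U$ is pro-unipotent. An extension of a pro-reductive group by a pro-unipotent group splits \cite{HM}. Thus $\mathcal G\cong\mathcal U\rtimes G$, and $G$ acts on the Hopf algebra $N$.

Put $P=\Prim N$. The identification of $N$ with a shuffle algebra is the classical one, made equivariant. The convolution logarithm of $\id_N$ is the identity on $P$ and vanishes on $K1\oplus\bar N^2$, so these two subspaces have zero intersection. By semisimplicity there is an equivariant projection $p:N\to P$ which vanishes on $K1\oplus\bar N^2$. It lifts to an equivariant coalgebra morphism $N\to T^{sh}(P)$. This morphism is multiplicative, because the two coalgebra morphisms $N\t N\to T^{sh}(P)$ to be compared have the same projection $p\t\ee+\ee\t p$ on $P$. It is bijective, because both coalgebras are cofree and it is the identity on the primitive parts.

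It remains to compute $P$. Let $V$ be an irreducible representation of $G$. As $G$ has no higher cohomology,
$$H^1(\mathcal G,V)=H^1(\mathcal U,V)^G=(P\t V)^G.$$
Taking invariants in Proposition \ref{hopfmod}(ii), and using $(V\t\HH)^{\mathcal G}\cong V$, we get an exact sequence
$$0\to V^G\to V\to V\t R\to H^1(\mathcal G,V)\to0.$$
This gives the multiplicity of $V^*$ in $P$. The last assertion follows, since $G$ and $r$ depend only on the Hopf algebra $\HH$.
\end{proof}

\subsection{Examples} (a) \emph{One primitive element.} Let $K$ be algebraically closed, of any characteristic, and let $R=Ka$. After rescaling, $a\cdot a=0$ or $a\cdot a=a$. Let $(L,R,\oo)$ be a minimal datum and let $V$ be an irreducible representation of $G$. The point $g$ acts on it as $1+aX$, with $X\in\mathrm{End}(V)$. By (\ref{fixed}), applied to $\mathrm{End}(V)$, every endomorphism which commutes with $X$ is equivariant, hence scalar. So $X$ is scalar, and therefore $\dim V=1$.

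Thus $L=K[\Gamma]$ for an abelian group $\Gamma$. Write $\oo(\gamma)=c(\gamma)a$. The conditions of \ref{datum} say that $c:\Gamma\to(K,+)$ in the first case, and $1+c:\Gamma\to K^\times$ in the second, is an injective homomorphism. So the CTD-Hopf algebras with a one-dimensional primitive part form two families. The first is indexed by the subgroups of $(K,+)$ up to homothety, the second by the subgroups of $K^\times$. Over $\mathbb C$ they are spanned by the functions $t^ke^{\gamma t}$, with $D$ the derivative, and by the sequences $n^k\gamma^n$, with $D$ the forward difference.

(b) \emph{The coradical is arbitrary.} By \ref{exdata}(c) and Proposition \ref{Qhopf}, every commutative Hopf algebra embeds in a CTD-Hopf algebra with the same coradical. In particular every pro-reductive group occurs in Corollary \ref{classif}.

(c) \emph{Series in the primitive elements do not suffice.} The counit and the maps $x\mapsto\oo(x_{(1)})\t\cdots\t\oo(x_{(n)})$ define an expansion $\HH\to\prod_nR^{\t n}$. For $\HH=T^q(R)$ it is the inclusion, but in general it is not injective. In characteristic zero, take $G=SL_2$ and $g=1+a_1X_1+a_2X_2$ as in \ref{exdata}(b), where $X_1,X_2$ span the upper triangular matrices of $\mathfrak{sl}_2$. A nonzero vector killed by $X_1$ and $X_2$ is a highest weight vector of weight zero, so (\ref{fixed}) holds. The lower left matrix entry is a nonzero element of $L\subset T^q(\LL)$. Its expansion is zero, since all products of the $X_i$ are upper triangular.

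\subsection{Remark} Without an antipode, neither the reconstruction nor the cofreeness survives. Let $B$ be any commutative bialgebra, and let $\HH=K1\oplus B$ be obtained by adjoining a new group-like unit. Then $\HHo$ consists of the elements $\hat b=b-\ee(b)1$, for $b\in B$. Put
$$\hat b\g h=\widehat{bh},\qquad\hat b\cdot\hat c=-\widehat{bc}\qquad(b,c\in B,\ h\in\HH).$$
We have
$$\hat b\g\hat c+\hat c\g\hat b+\hat b\cdot\hat c=\widehat{bc}-\ee(c)\hat b-\ee(b)\hat c=\hat b\,\hat c,\qquad\rho(\hat b)=\widehat{b_{(1)}}\t b_{(2)}.$$
Since $B$ is an ideal of $\HH$ and $\DD$ is multiplicative, the relations of \ref{ctd} and \ref{bialg} follow. So $\HH$ is a CTD-bialgebra. Its primitive part is zero, and as a coalgebra it is the direct sum of $K$ and $B$. When $B$ runs over the connected commutative bialgebras, the coradical of $\HH$ is always the same two-dimensional CTD-bialgebra.

\section{Structure of non-commutative tridendriform Hopf algebras}

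\subsection{Definition} A \emph{tridendriform bialgebra} is a bialgebra whose product splits on the augmentation ideal as $x*y=x\g y+x\succ y+x\cdot y$, with the seven relations of \cite[5.1]{Lod} and the compatibility relations of \cite[Section 3]{FP}. It is \emph{dendriform} if the dot is zero. Among these relations are $(x\g y)\g z=x\g(y*z)$ and (\ref{c1}). So a dendriform or tridendriform bialgebra with antipode is a dipterous Hopf algebra.

When they are connected, these bialgebras are known to be cofree \cite{R,LR,BR}. The following statement needs no such hypothesis.

\begin{thm} Let $\HH$ be a dipterous Hopf algebra, for instance a dendriform or tridendriform bialgebra with antipode.

\noindent{\rm(i)} For every Hopf subalgebra $L$ which contains the coradical, $\Theta:L\t T(W)\to\HH$ is bijective. If the coradical is itself a Hopf subalgebra $L$, then $\HH\cong T^c_L(L\t W)$ as a coalgebra.

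\noindent{\rm(ii)} The coalgebra $\HH$ is hereditary, that is, every comodule has injective dimension at most one. If $K$ is perfect, then $\HH$ is a cotensor coalgebra over its coradical.
\end{thm}
\begin{proof} Part (i) is Proposition \ref{key}, with $W$ chosen to be a subcomodule for the second assertion. The first assertion of (ii) is Proposition \ref{hopfmod}(ii). By the main theorem of \cite{JLMS}, a hereditary coalgebra with separable coradical is the cotensor coalgebra of a bicomodule over its coradical. Over a perfect field the coradical is always separable, since every finite-dimensional simple algebra is.
\end{proof}

\subsection{Remark} Hopf algebra structures on a given cotensor coalgebra are described by Fang and Rosso in \cite{FR}. There cofreeness is the starting point, whereas here it follows from the existence of $\g$. We do not claim a noncommutative analogue of Corollary \ref{classif}. It would have to take into account the brace operations of \cite{R,BR} on the primitive part.

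\end{document}
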